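\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[A short proof of Eguchi--Hanson singularity formation]{A short proof of Eguchi--Hanson singularity formation in $U(2)$-invariant Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appleton proved that a class of $U(2)$-invariant Ricci flows on the line bundles $O(-k)$, $k\ge2$, form Type II singularities, and that for $k=2$ the model is the Eguchi--Hanson space. We give a short proof. Its core is an explicit pinching estimate on the original flow, which reduces to evaluating two quadratic expressions at the corners of a rectangle. The same estimate yields Appleton's list of all blow-up limits for $k=2$.
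\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Appleton \cite{App}:

\begin{center}
\parbox{0.82\linewidth}{\itshape The Eguchi--Hanson space is the model of a finite-time Type II singularity of a complete four-dimensional Ricci flow.}
\end{center}

\noindent We treat all of Appleton's initial data, including those on the bundles of higher degree, and we also recover the classification of blow-up limits.

\subsection{Background}
A singularity at time $T<\infty$ is of \textbf{Type I} if $(T-t)|\Rm|$ is bounded and of \textbf{Type II} otherwise. Type I singularities are modeled on shrinking solitons \cite{Nab,EMT}. Appleton's flows were the first known to have a Ricci-flat singularity model. They belong to the family of warped Berger flows, studied on closed manifolds by Isenberg, Knopf and \v Se\v sum \cite{IKS1,IKS2} and on $\R^4$ by Di Giovanni \cite{DG}. We know of no proof of the theorems below other than the one in \cite{App}.

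\subsection{Overview of setup}
Fix $k\ge2$. Let $M_k$ be the total space of $O(-k)\to\C P^1$, let $S^2_o$ be its zero section, and fix $o\in S^2_o$. On $M_k\setminus S^2_o=(0,\infty)\times S^3/\Z_k$ consider metrics
\begin{equation}\label{metric}
g=ds^2+a(s)^2\,\omega\otimes\omega+b(s)^2\,\pi^*g_{FS},
\end{equation}
where $\omega\otimes\omega+\pi^*g_{FS}$ is the Hopf decomposition of the unit round metric. Smoothness along $S^2_o$ means that $a$ is odd, $b$ is even, $a_s(0)=k$ and $b(0)>0$. Put $Q=a/b$. We call $g$ \textbf{admissible} if it is complete, has bounded curvature, and satisfies
\[
Q\le1,\qquad a_s\ge0,\qquad 0\le b_s\le Q,\qquad \sup b<\infty .
\]
An example is $a=\tanh(ks)$, $b=1$. Every metric in the class $\mathcal I$ of \cite{App} with $\sup b<\infty$ is admissible.

Throughout, $g(t)$, $t\in[0,T)$, is the maximal complete bounded-curvature Ricci flow from an admissible metric, and $b_o(t)=b(o,t)$. The \textbf{blow-ups} at spacetime points $(p_i,t_i)$ are the pointed flows
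\[
\Big(M_k,\ b(p_i,t_i)^{-2}\,g\big(t_i+b(p_i,t_i)^2\,t\big),\ p_i\Big).
\]

\subsection{Precise statement of results}
The following two theorems contain Theorems 9.1 and 12.1 of the introduction to the arXiv version of \cite{App}.

\begin{thm}[Type II singularities]\label{main}
For every $k\ge2$ we have $T<\infty$ and $b_o(t)\to0$ as $t\to T$. The singularity is of Type II, and
\[
\sup_{0\le t<T}\,(T-t)\,b_o(t)^{-2}=\infty .
\]
There are times $t_i\to T$ such that the blow-ups at $(o,t_i)$ converge, in the Cheeger--Gromov sense, to an eternal Ricci flow on $M_k$. If $k=2$, this holds for every sequence $t_i\to T$, and the limit is the stationary Eguchi--Hanson metric.
\end{thm}

\begin{thm}[Blow-up limits]\label{limits}
Let $k=2$ and $b(p_i,t_i)\to0$. After passing to a subsequence, the blow-ups at $(p_i,t_i)$ converge for $t\le0$ to the following ancient flow.
\begin{enumerate}
\item[(i)] If $b(p_i,t_i)/b_o(t_i)$ is bounded: a stationary Eguchi--Hanson metric.
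\end{enumerate}
If instead $b(p_i,t_i)/b_o(t_i)\to\infty$ and $b_s(p_i,t_i)\to\eta$, the limit is:
\begin{enumerate}
\item[(ii)] for $\eta=1$, the stationary flat orbifold $\R^4/\Z_2$;
\item[(iii)] for $0<\eta<1$, the $\Z_2$-quotient of a four-dimensional Bryant soliton;
\item[(iv)] for $\eta=0$, a shrinking cylinder $\R\times\R P^3$.
\end{enumerate}
In (ii) and (iii) the convergence is smooth away from the orbifold point.
\end{thm}

\subsection{Outline of paper and proofs}
Sections \ref{sec:pres}--\ref{sec:main} prove Theorem \ref{main}, and section \ref{sec:limits} proves Theorem \ref{limits}. No result of \cite{App} is assumed, but much is borrowed from it. Below we indicate what is borrowed and what changes.

\medskip\noindent\textbf{Outline of sections \ref{sec:pres} and \ref{sec:curv}.}
The basic preserved inequalities are Appleton's, and several go back to \cite{IKS2}. We add the bound $|a_s-k|\le AQ^2$. With Shi's estimates it gives $|\Rm|\le Cb^{-2}$ at once. This replaces the estimate of $bb_{ss}$, Perelman's noncollapsing theorem and the classification of two-dimensional $\kappa$-solutions. Compactness then follows from two linear ODEs.

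\medskip\noindent\textbf{Outline of section \ref{sec:shrink}.}
As in \cite{App}, the Type II property for $k\ge3$ comes from excluding a shrinking soliton. We do so by writing two equations in divergence form. The first of these has a counterpart for steady solitons in \cite{Law}.

\medskip\noindent\textbf{Outline of sections \ref{sec:pinch} and \ref{sec:main}.}
For $k=2$ put $N=(2-Q^2-a_s)/Q^2$, which vanishes on the Eguchi--Hanson space. Appleton classifies ancient flows by successively tightening inequalities $N\le f_\theta(Q)$. There the $f_\theta$ solve a singular nonlinear ODE, and the argument needs a series of polynomial inequalities. We keep the idea of tightening, but use the explicit bounds
\[
N\le\frac{1}{1+\lambda\sqrt{1-Q^2}}+o(1)\quad\text{as }b\to0,\qquad \lambda=0,\tfrac18,\tfrac28,\dots
\]
These are proved by induction on the flow $g(t)$ itself. Appleton's classification of ancient flows is therefore not needed, and we do not reprove it.

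\medskip\noindent\textbf{Outline of section \ref{sec:limits}.}
The curvature inequalities of this section and the case division are those of \cite{App}. The orbifold point is treated by regularity for one scalar equation, in place of an iteration scheme for all derivatives of the curvature.

\section{Preliminaries}

\subsection{Notation}
Functions are $U(2)$-invariant, $s$ is the distance to $S^2_o$ at the current time, and $\partial_t$ is taken at a fixed point of $M_k$. We write $C,c$ for positive constants that may change from line to line. We use the smooth scale-invariant functions
\[
z=Q^2,\qquad q=1-z,\qquad v=\frac{b_s}{Q},\qquad u=1-v,\qquad \rho=bQ_s=a_s-zv .
\]
When $k=2$, the function $N=(2-z-a_s)/z$ is also smooth, and
\begin{equation}\label{Nu}
2q-\rho=z(N-u).
\end{equation}
The equations $u=N=0$ read $b_s=Q$, $a_s=2-Q^2$. Their solution with $a(0)=0$, $b(0)=1$ satisfies $q=b^{-4}$. It is the Ricci-flat \textbf{Eguchi--Hanson metric}
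\[
g_E=(1-b^{-4})^{-1}db^2+b^2(1-b^{-4})\,\omega\otimes\omega+b^2\pi^*g_{FS}.
\]

\subsection{Curvature and evolution equations}
The natural orthonormal frame of \eqref{metric} is parallel along radial geodesics. In this frame the curvature components are
\begin{equation}\label{curv}
K_1=-\frac{a_{ss}}a,\qquad K_2=-\frac{b_{ss}}b,\qquad\text{and multiples of}\quad
\frac{\rho}{b^2},\quad\frac{z-a_sv}{b^2},\quad\frac{4-3z-zv^2}{b^2}.
\end{equation}
The last is a sectional curvature and equals $4b_o^{-2}$ at $o$. By uniqueness the flow preserves the form \eqref{metric}, and
\begin{equation}\label{RF}
a_t=a_{ss}+\frac{2a_sb_s}b-\frac{2a^3}{b^4},\qquad
b_t=b_{ss}+\frac{a_sb_s}a+\frac{b_s^2}b+\frac{2z-4}b,
\end{equation}
with $[\partial_t,\partial_s]=-(a_{ss}/a+2b_{ss}/b)\partial_s$. Define
\[
\LL=\partial_t-\partial_s^2-\Big(2\frac{b_s}b-\frac{a_s}a\Big)\partial_s,\qquad
\DD=\partial_t-\partial_s^2-\Big(3\frac{a_s}a-2\frac{b_s}b\Big)\partial_s .
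\]
On $S^2_o$ we have $\DD=\partial_t-4\partial_s^2$, so $\DD$ has the usual sign at an extremum there. We use $\LL$ only off $S^2_o$. The following identities are derived in the Appendix:
\begin{align}
b^2\LL a_s&=-z(2v^2+6)a_s+8z^2v,\label{eas}\\
b^2\LL z&=z(4v\rho+8q),\label{ez}\\
b^2\DD v&=2(1-v^2)(2a_s-zv),\label{ev}\\
b^2\LL\rho&=-z\big[(2v^2+10)\rho+8vq\big],\label{erho}\\
b^2\LL a^2&=-4za^2,\qquad \DD b^2=-8+4z-4v\rho,\label{eab}\\
\partial_tb^2&=2av_s+4a_sv-8+4z.\label{ebt}
\end{align}
In particular
\begin{equation}\label{ebo}
\partial_tb_o^2=4k\,v(o,t)-8.
\end{equation}

\subsection{Quoted results}
We use the standard existence, extension and local derivative estimates of Shi \cite{Shi}, and the uniqueness of complete bounded-curvature flows \cite{CZ}. For Theorem \ref{main} we need two further facts.
\begin{enumerate}
\item[(A)] If Ricci flows on a fixed manifold have locally uniformly bounded curvature derivatives of all orders and converge smoothly at one time, then a subsequence converges smoothly on compact subsets of spacetime \cite[\S2]{HamC}.
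\item[(B)] If a complete flow on $[0,T)$ satisfies $|\Rm|\le C/(T-t)$ and $\mu_i\to\infty$, then every pointed smooth limit of $\mu_i\,g(T+t/\mu_i)$ at a fixed base point is a gradient shrinking soliton. At time $-1$ it satisfies $\Ric+\nabla^2f=\frac12g$ for some $f$ \cite{Nab}, \cite[\S2]{EMT}.
\end{enumerate}
For Theorem \ref{limits}(iii) we also use linear parabolic regularity and the following.
\begin{enumerate}
\item[(C)] On a complete ancient flow with nonnegative curvature operator, bounded on compact time intervals, the scalar curvature is pointwise nondecreasing in time \cite{HamH}.
\item[(D)] A complete, nonflat, rotationally symmetric ancient flow on $\R^4$ with bounded nonnegative curvature operator, $\kappa$-noncollapsed at all scales, is a Bryant soliton \cite[Theorem 1.6]{LZ}. This extends \cite{Bre} and is also used in \cite{App}.
\end{enumerate}

\section{The maximum principle and preserved conditions}\label{sec:pres}

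Fix $t_1<T$. On $M_k\times[0,t_1]$ the curvature is bounded and the metrics are uniformly equivalent. So, with constants depending on $t_1$,
\[
c\le b\le C,\qquad c\min(s,1)\le a\le C,\qquad |\partial_ts|\le Cs .
\]
Then $a_{ss}$ and $b_{ss}$ are bounded, and by interpolation so are $a_s$ and $b_s$. As $b_s(0)=0$, the function $v$ is bounded too. For $\Lambda$ large, the proper function $\psi=e^{\Lambda t}(1+s^2)$ therefore satisfies
\begin{equation}\label{psi}
|\psi_s|\le\psi,\qquad \LL\psi\ge\tfrac12\Lambda\psi,\qquad \DD\psi\ge\tfrac12\Lambda\psi .
\end{equation}

\begin{lem}\label{mp}
Let $\phi_1,\dots,\phi_l$ be bounded and smooth on $M_k\times[0,t_1]$ and nonnegative at $t=0$. Let $\PP_j\in\{\LL,\DD\}$, and if $\PP_j=\LL$ assume $\phi_j\ge0$ on $S^2_o$. Suppose that
\[
\PP_j\phi_j\ge C\big(\phi_j-|\partial_s\phi_j|\big)\quad\text{wherever }\phi_j=\min_i\phi_i<0 .
\]
Then all $\phi_j$ are nonnegative.
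\end{lem}

\begin{proof}
Take $\Lambda>4C$ and $\delta>0$. At a first zero of some $\phi_j+\delta\psi$ we would have
$0\ge\PP_j(\phi_j+\delta\psi)\ge\delta(\frac12\Lambda-2C)\psi>0$. Let $\delta\to0$.
\end{proof}

\begin{prop}\label{basic}
Let $K=\sup a_s(\cdot,0)\ge k$. Then $T<\infty$, the function $b$ is bounded, and there is a constant $A$ such that on $M_k\times[0,T)$
\begin{equation}\label{bounds}
0\le z\le1,\qquad0\le v\le1,\qquad0\le a_s\le K,\qquad|a_s-k|\le Az .
\end{equation}
Moreover $q>0$ for $t>0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{mp} to the following functions in turn.

(1) $q$. Equation \eqref{ez} says $\LL q=2(b_s/b)q_s-8zq/b^2$, and $q=1$ on $S^2_o$. So $q\ge0$, and the strong maximum principle gives $q>0$ for $t>0$.

(2) $1\pm v$. By \eqref{ev} each solves a linear equation with a bounded coefficient, so $|v|\le1$.

(3) The pair $(a_s,v)$. Where $a_s$ is the negative minimum, $b^2\LL a_s\ge8a_s$. Where $v$ is, $b^2\DD v\ge4v$.

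(4) $K-a_s$. Where $a_s>K\ge2$ we have $b^2\LL a_s\le z(8-6a_s)\le0$.

(5) $\phi=\sup b^2(\cdot,0)-4t-b^2$. By \eqref{eab}, $\DD\phi=4q+4v\rho\ge-4b_s^2\ge-C|\phi_s|$. So $b$ is bounded and $T<\infty$.

(6) $\phi=Az\pm(a_s-k)$, which vanishes on $S^2_o$. Take $A\ge3K$ so large that $\phi\ge0$ initially. This is possible because $a_s-k=O(s^2)$. Where $\phi<0$ we have $z\le\frac13$, hence $4v\rho+8q\ge8q-4z\ge4$. Since $|b^2\LL a_s|\le8Kz$, we get $b^2\LL\phi\ge(4A-8K)z\ge0$ there.
\end{proof}

The next two quantities are called $T_2$ and $T_3$ in \cite{App}. They need not be nonnegative initially, but the defect is controlled by $a^2$. Barriers that break scale invariance in this way are used for warped Berger flows in \cite{IKS1,DG}.

\begin{prop}\label{T23}
If $k=2$, then $2q-\rho\ge-Ca^2$ and $\rho+q\ge-Ca^2$ on $M_2\times[0,T)$. In particular
\begin{equation}\label{box}
N\ge u-Cb^2,\qquad -q-Cb^2\le\rho\le2q+Cb^2 .
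\end{equation}
\end{prop}

\begin{proof}
By \eqref{ez} and \eqref{erho},
\begin{align*}
b^2\LL(2q-\rho)&=-z(2v^2-8v+10)(2q-\rho)+4zqu^2,\\
b^2\LL(\rho+q)&=-z(2v^2+4v+10)(\rho+q)+2zqu^2 .
\end{align*}
So each of the two functions $S$ satisfies $b^2\LL S\ge-\gamma zS$, with $\gamma\ge4$ bounded. As $b^2\LL a^2=-4za^2$, the sum $S+Ca^2$ satisfies the same inequality. It is nonnegative on $S^2_o$. It is nonnegative at $t=0$ for large $C$, since $|2q-\rho|\le Cz$ by \eqref{bounds}. Apply Lemma \ref{mp} and \eqref{Nu}.
\end{proof}

\section{Curvature bound and compactness}\label{sec:curv}

\begin{prop}\label{curvbound}
On $M_k\times[0,T)$ we have $|\Rm|\le Cb^{-2}$, and hence $|\partial_tb^2|\le C$. Moreover $b_o(t)\to0$ as $t\to T$.
\end{prop}

\begin{proof}
Let $h^{-2}=\sup_{M_k\times[0,t_1]}b^2|\Rm|$. We bound $h$ from below independently of $t_1$. Suppose $h$ is small, and choose $(p,t_0)$ off $S^2_o$ with $b^2|\Rm|\ge\frac12h^{-2}$. Then $t_0\ge T/2$. Rescale so that $b(p,t_0)=1$. As $b$ was bounded, the rescaled flow extends a definite time into the past.

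Since $|b_s|\le1$ and $|\partial_tb^2|\le Ch^{-2}$, we have $b\ge\frac12$, and so $|\Rm|\le4h^{-2}$, on a backward parabolic neighborhood of size $ch$. Shi's estimates give $|\nabla\Rm|\le Ch^{-3}$ on a smaller ball at time $t_0$. By \eqref{bounds}, all components in \eqref{curv} except $K_1,K_2$ are bounded there. So one of $K_1,K_2$ has a fixed sign and modulus at least $ch^{-2}$ on a radial interval $[s_0,s_1]$ starting at $p$. We take its length to be a small fixed multiple of $h$.

If it is $K_2$, then $b_s$ changes by at least $c/h$ on this interval. As $0\le b_s\le1$, we get $h\ge c$.

Suppose it is $K_1$. On the interval, $0\le a\le a(s_1)$ and $|a_{ss}|\le Ch^{-2}a(s_1)$. Comparison with the chord gives $a\ge a(s_1)/4$ at the midpoint, and hence on the right half. So $a_s$ changes by at least $c\,a(s_1)/h$. But $b\ge1$ on the interval, so $|a_s-k|\le Az\le Aa(s_1)$. Again $h\ge c$.

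This proves the curvature bound. Now $b_o^2$ is Lipschitz and has a limit at $T$. If the limit were positive, then $b\ge b_o$ would bound the curvature and the flow would extend.
\end{proof}

\begin{lem}\label{compact}
Let $g_i$ be parabolic rescalings of $g(t)$ whose time domains exhaust an interval $J$, and let $t_0\in J$.
\begin{enumerate}
\item[(a)] Suppose $b_i(o,\cdot)$ is bounded above and away from zero, uniformly on compact subsets of $J$. Then, up to equivariant diffeomorphisms, a subsequence converges smoothly on compact subsets of $M_k\times J$. The limit is a complete flow of the form \eqref{metric}, and it satisfies \eqref{bounds} and the curvature bound.
\item[(b)] Let $\xi$ be the signed $g_i(t_0)$-distance from a chosen orbit and $I$ an open interval. If $a_i,b_i$ are bounded above and away from zero, uniformly for $(\xi,t)$ in compact subsets of $I\times J$, then a subsequence converges smoothly on compact subsets of $I\times S^3/\Z_k\times J$.
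\end{enumerate}
\end{lem}

\begin{proof}
(a) Proposition \ref{curvbound} and Shi's estimates bound all derivatives of the curvature. Use the normal exponential maps of $S^2_o$ to make the function $s$ at time $t_0$ independent of $i$. Along a normal geodesic, $K_1$ and $K_2$ are even functions on $\R$ with uniformly bounded derivatives of all orders. The equations $a_{ss}=-K_1a$ and $b_{ss}=-K_2b$ show that $a_i,b_i$ subconverge in $C^\infty_{loc}(\R)$. The limits have the right parity and satisfy $a_s(0)=k$, $a_s\ge0$, $b>0$. So $g_i(t_0)$ converges smoothly on $M_k$, and (A) applies. The proof of (b) is the same.
\end{proof}

\section{Exclusion of shrinking solitons}\label{sec:shrink}

\begin{prop}\label{typeII}
We have $\sup_{t<T}(T-t)b_o(t)^{-2}=\infty$.
\end{prop}

\begin{proof}
Otherwise $c(T-t)\le b_o^2\le C(T-t)$, and the flow is of Type I by Proposition \ref{curvbound}. Lemma \ref{compact}(a) and (B) give a limit flow on $M_k$ with $\Ric+\nabla^2f=\frac12g$ at time $-1$. We work at that time. After averaging over $U(2)$, $f=f(s)$. From $\partial_tg=2\nabla^2f-g$ we get
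\[
\partial_tQ=f_sQ_s,\qquad\partial_tv=f_sv_s,\qquad\partial_tb_o^2=-b_o^2<0 .
\]
The radial component of the soliton equation gives
\[
f_{ss}=\tfrac12+\frac{a_{ss}}a+2\frac{b_{ss}}b\ge\tfrac12+\Big(\frac{a_s}a+2\frac{b_s}b\Big)_s .
\]
As $a_s,b_s\ge0$, it follows that $f_s\ge s/2-C$ for $s\ge1$. So $e^{-f}$ decays faster than any power of $s$. On the other hand $a$ and $b$ grow at most linearly, $\rho$ is bounded, and $av_s$ is bounded by \eqref{ebt}.

The evolution equations \eqref{eQ} of $Q$ and \eqref{ev} of $v$ become
\begin{align*}
\big(b^3e^{-f}Q_s\big)_s&=-4bQq\,e^{-f},\\
\big(a^3b^{-2}e^{-f}v_s\big)_s&=-2a^3b^{-4}e^{-f}(1-v^2)(2\rho+zv).
\end{align*}
In the first line the bracket on the left is nonincreasing and tends to $0$, so $\rho\ge0$. Hence the right side of the second line is nonpositive. Its integral over $(0,\infty)$ is zero, so it vanishes identically. Since $\rho(0)=k$, this forces $v(o)=1$. Then \eqref{ebo} gives $\partial_tb_o^2=4k-8\ge0$, a contradiction.
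\end{proof}

\section{The pinching estimate}\label{sec:pinch}

In this section $k=2$. For a function $G$ on spacetime write
\[
\limsup_{b\to0}G=\lim_{\beta\to0}\ \sup\{G(p,t):b(p,t)\le\beta\}.
\]
Note that $b\to0$ forces $t\to T$, and that $N$ is bounded by \eqref{bounds}.

\begin{thm}[Pinching]\label{pinch}
For every $\lambda\ge0$,
\[
\limsup_{b\to0}\,N\big(1+\lambda\sqrt q\big)\le1 .
\]
Consequently $N\sqrt q\to0$ and $u\sqrt q\to0$ uniformly as $b\to0$.
\end{thm}

We use a maximum principle of Omori--Yau type at small scales.

\begin{lem}\label{OY}
Let $G$ be bounded and smooth on $M_2\times(0,T)$, and let $m=\limsup_{b\to0}G$. There is a sequence of spacetime points along which
\[
b\to0,\qquad G\to m,\qquad bG_s\to0,\qquad\liminf b^2\DD G\ge0 .
\]
\end{lem}

\begin{proof}
Given $\epsilon\in(0,1)$, choose $\beta<\min(\epsilon,b_o(0))$ with $G\le m+\epsilon$ on $\{b\le\beta\}$. Choose a point, at some time $t_1$, where $b\le\beta/2$ and $G\ge m-\epsilon$. Let $\psi$ be as in \eqref{psi}, and maximize
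\[
G-4\epsilon\,b^2/\beta^2-\delta\psi\qquad\text{over }\{b\le\beta,\ t\le t_1\}.
\]
For small $\delta$ the maximum exceeds $m-3\epsilon$, so it is attained where $b<\beta$ and $t>0$. At that point $|G-m|\le3\epsilon$ and $\delta\psi\le4\epsilon$. Hence $|bG_s|\le12\epsilon$. Since $\DD b^2\ge-8-4K$ by \eqref{eab}, also $b^2\DD G\ge-4\epsilon(8+4K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
Put $w=\sqrt q$ and $P=\rho/q$. The Appendix gives
\begin{align}
b^2\DD N&=(4+2z)u^2-N\big(4+2zu^2+4q+4v\rho\big),\label{eN}\\
b^2\DD w/w&=4qP^2+z(P^2-2vP-4),\qquad (bw_s/w)^2=zP^2.\label{ew}
\end{align}
Let $F=N(1+\lambda w)$ and $m=\limsup_{b\to0}F$. We prove $m\le1$ for $\lambda=0$, and then show that the claim for $\lambda-\frac18$ implies the claim for $\lambda$. This suffices, since $N\ge-Cb^2$.

In both steps suppose $m>1$, and take the sequence given by Lemma \ref{OY} for $F$. After passing to a subsequence $z,v,\rho,N$ converge, and we use the same letters for the limits. By \eqref{box},
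\begin{equation}\label{rect}
0\le u\le N,\qquad-q\le\rho\le2q .
\end{equation}

\emph{The case $\lambda=0$.} Here $N=m$. We have $q+v\rho\ge0$ and $(4+2z)u^2\le4+2zu^2$. So \eqref{eN} gives $0\le(4+2zu^2)(1-m)$, which is false.

\emph{The induction step.} Now $N(1+\lambda w)=m$ and $N(1+(\lambda-\frac18)w)\le1$. Hence
\[
0<N\le1,\qquad 0<m-1\le Nw/8 .
\]
In particular $q>0$, so $P$ has a limit in $[-1,2]$. Set
\[
n=1-N,\qquad\theta=\frac{\lambda w}{1+\lambda w}=1-\frac Nm,\qquad d=\theta-n=\frac{N(m-1)}m .
\]
Then $0<d\le Nw/8$. Since $bF_s\to0$, the product rule shows that $b^2\DD F/F$ has the same limit as
\[
b^2\DD N/N+\theta\,b^2\DD w/w+2\theta^2(bw_s/w)^2 .
\]
By \eqref{eN}, \eqref{ew} and $q+z=1$, this limit is $qE_1(\theta)+zE_2(\theta)$, where
\begin{align*}
E_1(\theta)&=4\theta P^2-4vP-8+4u^2/N,\\
E_2(\theta)&=\theta(P^2-2vP-4)+2\theta^2P^2-4+(6/N-2)u^2 .
\end{align*}
By the choice of the sequence, $qE_1(\theta)+zE_2(\theta)\ge0$.

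We first evaluate at $\theta=n$. With $v=1-u$, both expressions are convex in $u$ and in $P$ separately. Their maxima over the rectangle $[0,N]\times[-1,2]$ are therefore attained at corners:
\[
\begin{array}{c|cccc}
(u,P)&(0,-1)&(0,2)&(N,-1)&(N,2)\\ \hline
E_1(n)&-4N&-16N&-4N&-4N\\
E_2(n)&2n^2-n-4&-4(2n+1)N&2n^2-5n&-2nN
\end{array}
\]
As $0\le n<1$ and $-2nN=2n^2-2n$, we read off $E_1(n)\le-4N$ and $E_2(n)\le-2nN$.

On the rectangle $P^2\le4$ and $P^2-2vP-4\le0$. So replacing $n$ by $\theta=n+d$ gives
\[
E_1(\theta)\le-4N+16d\le-2N,\qquad E_2(\theta)\le-2nN+16nd+8d^2\le Nq/8 .
\]
Thus $qE_1(\theta)+zE_2(\theta)\le-2Nq+Nq/8<0$, a contradiction.

Finally, $N\ge u-Cb^2\ge-Cb^2$ gives $\limsup_{b\to0}N\sqrt q\le1/\lambda$ for every $\lambda>0$. The same lower bound then gives $N\sqrt q\to0$ and $u\sqrt q\to0$.
\end{proof}

\section{Type II singularities and the Eguchi--Hanson limit}\label{sec:main}

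\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{basic} and \ref{curvbound} give $T<\infty$ and $b_o\to0$. Since $4b_o^{-2}$ is a sectional curvature, Proposition \ref{typeII} shows that the singularity is of Type II. It remains to construct the limits.

\emph{The case $k\ge3$.} We choose times as in \cite[\S16]{HamF}. Let $T_i\nearrow T$, and let $(T_i-t)b_o(t)^{-2}$ attain its maximum $B_i$ over $[0,T_i]$ at $t_i$. Then $B_i\to\infty$, so $b_o(t_i)\to0$ and $t_i\to T$. For $t<B_i$ the blow-ups at $(o,t_i)$ satisfy
\[
1-t/B_i\le b_i(o,t)^2\le1+C|t| .
\]
Lemma \ref{compact}(a), with $J=\R$, gives an eternal limit on $M_k$.

\emph{The case $k=2$.} At $o$ we have $q=1$. So \eqref{ebo} and Theorem \ref{pinch} give
\begin{equation}\label{slow}
\partial_tb_o^2=-8u(o,t)\to0\qquad\text{as }t\to T .
\end{equation}
Hence $b_o^2=o(T-t)$, which proves the Type II property again. For any $t_i\to T$, the blow-ups at $(o,t_i)$ are thus defined on intervals exhausting $\R$, and $b_i(o,t)\to1$ locally uniformly. By Lemma \ref{compact}(a) they subconverge to an eternal flow on $M_2$.

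By Theorem \ref{pinch} the limit satisfies $u=N=0$ wherever $q>0$. So each time slice agrees with $g_E$ up to the first zero of $q$. On $g_E$ we have $q=b^{-4}>0$, so there is no such zero. Every slice is therefore $g_E$, and the flow is stationary because $g_E$ is Ricci-flat. As the limit does not depend on the subsequence, the whole sequence converges.
\end{proof}

\section{Blow-up limits in the case $k=2$}\label{sec:limits}

We now prove Theorem \ref{limits}. Suppose $b(p_i,t_i)/b_o(t_i)$ is bounded. The function $b$ is nondecreasing in $s$ and is unbounded on $g_E$. So $s(p_i,t_i)/b_o(t_i)$ is bounded, and case (i) follows from Theorem \ref{main}. We call a sequence of points \textbf{outer} if $b\to0$ and $b/b_o\to\infty$ along it.

\subsection{Geometry of outer sequences}

\begin{lem}\label{round}
Along every outer sequence, $q\to0$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. By \eqref{Nu} and Theorem \ref{pinch} there is $\beta>0$ such that $\rho>0$, and so $q_s<0$, wherever $q=\epsilon$ and $b\le\beta$. By Theorem \ref{main} there is $L$ such that $q<\epsilon$ at $s=Lb_o(t)$ for $t$ near $T$. Hence $q<\epsilon$ wherever $s\ge Lb_o$ and $b\le\beta$. Since $b\le b_o+s$, an outer sequence eventually lies in this set.
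\end{proof}

For the blow-ups at an outer sequence, \eqref{slow} gives $b_i(o,t)\to0$ locally uniformly in $t\le0$. Hence $Q_i\to1$ wherever $b_i$ stays bounded above and away from zero. On such regions Lemma \ref{compact}(b) yields rotationally symmetric limits. Since $|b_s|\le1$ and $|\partial_tb^2|\le C$, this applies at least on a small backward parabolic neighborhood of the base point.

Put $X=1-v^2$ and $Y=-av_s$. Both are smooth and bounded, by \eqref{ebt}, and both vanish on $g_E$. If $Q\equiv1$, then $v=b_s$, the eigenvalues of the curvature operator are $X/b^2$ and $Y/b^2$, and
\begin{equation}\label{vrot}
v_t=v_{ss}+\frac vb\,v_s+\frac{2v(1-v^2)}{b^2}.
\end{equation}
In that case, with $\PP=\partial_t-\partial_s^2+(v/b)\partial_s$, the Appendix gives
\begin{equation}\label{XY}
b^2\PP X=2Y^2+4v^2(Y-X),\qquad b^2\PP Y=2Y^2-4v^2(Y-X),\qquad bX_s=2vY .
\end{equation}

\begin{lem}\label{sandwich}
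As $b\to0$ we have $v^2X-o(1)\le Y\le X+o(1)$ and $\partial_tb^2\le o(1)$.
\end{lem}

\begin{proof}
Let $G$ be, in turn, $-Y$, $Y-X$ and $v^2X-Y$. Suppose $\limsup_{b\to0}G>0$, and take the sequence of Lemma \ref{OY}. It is outer, because $G=0$ on $g_E$. In a local rotationally symmetric limit we obtain a point where $G>0$, $G_s=0$ and $\PP G=\DD G\ge0$. This contradicts \eqref{XY} in each case.

For $G=-Y$ we have $b^2\PP G=-2Y^2+4v^2(Y-X)<0$.

For $G=Y-X$ we have $b^2\PP G=-8v^2G$. Here $v_s\ne0$ and $v\ge0$ nearby, so $v>0$ and $\PP G<0$.

For $G=v^2X-Y=X-X^2-Y$, the first case gives $0\le Y<v^2X$. Hence $Y-X<-X^2$, and
\[
b^2\PP G=8v^4(Y-X)+(8v^2-4X)Y^2<-8v^4X^2+8v^6X^2\le0 .
\]

Finally, \eqref{ebt} and $v\le1$ give $\partial_tb^2\le-2Y-4zN\le o(1)$.
\end{proof}

\subsection{Proof of cases (ii)--(iv)}
Consider the blow-ups at an outer sequence, and let $\xi$ be the signed distance at time $0$ from the orbit of $p_i$. Extend $b_i(\xi,0)$ as a constant to the left of $S^2_o$. These functions are nondecreasing and $1$-Lipschitz, so they subconverge locally uniformly on $\R$. Let $I=(\xi_0,\infty)$, with $\xi_0\ge-\infty$, be the set where the limit is positive. For bounded $\xi$ and $t\le0$, Proposition \ref{curvbound} and Lemma \ref{sandwich} give
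\[
b_i(\xi,0)^2-o(1)\le b_i(\xi,t)^2\le b_i(\xi,0)^2+C|t| .
\]
So a subsequence converges on $I\times\R P^3\times(-\infty,0]$ to a flow with
\[
Q\equiv1,\qquad0\le v\le1,\qquad v^2X\le Y\le X,\qquad b(0,0)=1,\qquad v(0,0)=\eta .
\]

If $\eta=1$ or $\eta=0$, the strong maximum principle for \eqref{vrot} gives $v\equiv\eta$. In the first case $b=1+\xi$ on $I=(-1,\infty)$, which is (ii). In the second $I=\R$ and $b^2=1-4t$, which is (iv). From now on $0<\eta<1$. As $b$ is concave in $s$, the endpoint $\xi_0$ is finite.

\medskip\noindent\emph{Step 1: $v>0$ everywhere.}
Otherwise, by the strong maximum principle, there is a last time $t_*<0$ with $v(0,t_*)=0$. Apply case (iv) at the points $p_i$ and the rescaled time $t_*$. It shows that these time slices converge to a complete cylinder. Since $|\partial_tb^2|\le C$, the flows subconverge, for a short time after $t_*$, to a complete bounded-curvature flow starting from that cylinder. By uniqueness it stays cylindrical. This contradicts the choice of $t_*$.

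\medskip\noindent\emph{Step 2: the curvature is bounded on compact time intervals.}
Let $W=X/b^2$. Then
\[
W_s=\frac{2v(Y-X)}{b^3}\le0,\qquad\Big(\frac W{v^2}\Big)_s=\frac{2(Y-v^2X)}{v^3b^3}\ge0 .
\]
So on each time slice $W$ is at most the value of $W/v^2$ at $\xi=0$. Also $0\le Y/b^2\le W$. This proves the claim. In particular the metrics are locally uniformly equivalent in time, and at every time $b\to0$ and $v\to1$ as $\xi\to\xi_0$.

\medskip\noindent\emph{Step 3: the double cover extends smoothly to $\R^4$.}
As in \cite{Bre}, use $r=b$ as the radial coordinate. Then
\[
g=\frac{dr^2}{1-r^2W}+r^2g_{S^3},\qquad \frac Y{r^2}=W+\tfrac12rW_r,\qquad b_t=-r\big(3W+\tfrac12rW_r\big).
\]
At fixed $r$, the equation for $X$ in \eqref{XY} becomes
\begin{equation}\label{eW}
W_t=W_{rr}+\frac5rW_r-r^2WW_{rr}+\tfrac12r^2W_r^2-rWW_r+6W^2 .
\end{equation}
The functions $W$ and $rW_r$ are bounded by Step 2. So is $r^2W_{rr}$ near $r=0$, because Shi's estimates on balls of radius comparable to $r$ give $|\nabla\Rm|\le C/r$.

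Regard $W$ as a radial function of $x\in\R^6$. Then $W$ and $(\partial_t-\Delta)W$ are bounded on a punctured ball. A cutoff at radius $\epsilon$ makes an error $O(\epsilon^4)$, so $(\partial_t-\Delta)W$ is a bounded function in the sense of distributions on the whole ball. By the $L^p$ estimates, $W$ is locally in $W^{2,1}_p$ for all finite $p$. In particular $W$ and $\nabla W$ are H\"older continuous. Equation \eqref{eW} has the form
\[
W_t=(\delta_{ij}-Wx_ix_j)\,\partial_i\partial_jW+\text{a polynomial in }W\text{ and }x\cdot\nabla W .
\]
The Schauder estimates now show that $W$ is smooth. It is therefore a smooth function of $(r^2,t)$. So $g$ and the vector field $b_t\,\partial_r$ extend smoothly across the origin of $\R^4$. Pulling back by the flow of this field gives the smooth extension of the Ricci flow.

\medskip\noindent\emph{Step 4: identification.}
The extension is complete, nonflat and has nonnegative curvature operator. By Step 2 and (C), its curvature is bounded on $(-\infty,0]$.

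To check noncollapsing, suppose $|\Rm|\le\ell^{-2}$ on a ball of radius $\ell$. Consider the point at distance $\ell/2$ radially outward from its center. If $v\ge\frac12$ there, then $b\ge\ell/4$ by concavity. If $v<\frac12$, then $3/(4b^2)\le W\le\ell^{-2}$, and again $b\ge\ell/4$. As $b$ is nondecreasing, the ball has volume at least $c\ell^4$, with $c$ universal. By (D) the flow is a Bryant soliton. This proves (iii) and completes the proof of Theorem \ref{limits}.\qed

\appendix
\section{Evolution equations}

Differentiating the equation for $a$ in \eqref{RF} and using the commutator gives \eqref{eas}. Equations \eqref{eab} and \eqref{ebt} follow from \eqref{RF} and $(b^2)_s=2av$. From \eqref{RF} we also get
\begin{equation}\label{eQ}
Q_t=Q_{ss}+3\frac{b_s}bQ_s+\frac{4Qq}{b^2},
\end{equation}
which gives \eqref{ez}. With $\mathcal H=\partial_t-\partial_s^2-(a_s/a)\partial_s$, one finds
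\begin{align*}
b^2\mathcal Hb_s&=Q\big(-a_s^2v/z-zv^3+4v+4a_s-6zv\big),\\
b^2\mathcal HQ&=Q\big((3v-a_s/z)\rho+4q\big).
\end{align*}
The quotient rule $Q\,\DD v=\mathcal Hb_s-v\,\mathcal HQ$ then gives \eqref{ev}.

The two operators are related by $\LL(z\phi)=z\,\DD\phi+\phi\,\LL z$. Taking $\phi=v$ gives
\[
b^2\LL(zv)=z\big(4\rho+2zv(1-v^2)+8vq\big),
\]
and subtracting this from \eqref{eas} gives \eqref{erho}. For $k=2$ we have $zN=2-z-a_s$, so \eqref{eas} and \eqref{ez} give
\[
b^2\LL(zN)=z\big((4+2z)u^2-zN(4+2u^2)\big).
\]
Taking $\phi=N$ yields \eqref{eN}. Next, $\DD=\LL-2(z_s/z)\partial_s$ and $bq_s=-2Q\rho$ give
\[
b^2\DD q=8\rho^2-z(4v\rho+8q).
\]
Now \eqref{ew} follows from $\DD w/w=\DD q/(2q)+q_s^2/(4q^2)$.

When $Q\equiv1$, equation \eqref{ev} is \eqref{vrot}, $b_t=v_s-2X/b$, and
\[
\partial_tv_s=v_{sss}+\frac vb\,v_{ss}-\frac{2v_s^2}b+\frac{(2-7v^2)v_s}{b^2}-\frac{4v^2X}{b^3}.
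\]
Substituting into $X=1-v^2$ and $Y=-bv_s$ gives \eqref{XY}. In the coordinate $r=b$ we have $Y=\frac12rX_r$, and the equation for $X$ reads
\[
X_t=(1-X)X_{rr}+\tfrac12X_r^2+\frac{1+X}{r}X_r-\frac{4X(1-X)}{r^2}.
\]
Setting $X=r^2W$ gives \eqref{eW}.

\end{document}
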